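\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\kA}{\boldsymbol{A}}
\newcommand{\kB}{\boldsymbol{B}}
\newcommand{\kZ}{\boldsymbol{Z}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\rp}{(\mathrm{R}_p)}
\newcommand{\rpc}{\mathrm{R}_p}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Reverse H\"older Criterion for Linear BSDEs]{A Short Proof of the Reverse H\"older Criterion for Linear BSDE Systems}
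\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short, self-contained proof of a theorem of Jackson. It states that, for conjugate exponents $p\in[1,\infty)$ and $q\in(1,\infty]$, a linear BSDE system with bmo coefficients is well-posed in $\sS^q$ exactly when its matrix stochastic exponential is a true martingale satisfying the reverse H\"older inequality $\rp$. The original proof relies on the Gehring-type self-improvement of $\rp$. Ours works at the exponent $p$ itself, and the only martingale inequality it quotes is Doob's. It gives bounds on the solution which are explicit, independent of the dimension, and linear in the reverse H\"older constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kB$ be a $d$-dimensional Brownian motion, and let $\kA$ be a $\bmo$ process with values in $(\R^d)^{n\times n}$. Two linear equations are attached to $\kA$. One is the matrix SDE
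\begin{equation}\label{sde}
dS=S\kA\,d\kB,\qquad S_0=I,
\end{equation}
which defines the stochastic exponential of $\int\kA\,d\kB$. The other is the BSDE
\begin{equation}\label{bsde}
Y=\xi+\int_\cdot^T(\kA\kZ+\beta)\,dt-\int_\cdot^T\kZ\,d\kB .
\end{equation}
For $1\le p<\infty$, the reverse H\"older inequality $\rp$ is the condition
\begin{equation}\label{rh}
\rpc(S)\coloneqq\sup_\tau\big\lVert\bE_\tau[\,|S_\tau^{-1}S_T|^p\,]\big\rVert_\infty<\infty,
\end{equation}
where $\tau$ runs over stopping times. For $n=1$, it always holds with some $p>1$, and $S$ is always a true martingale \cite{Kaz}. Both facts fail for systems; see \cite{JZ} and \cite[Section 2]{Jac}. Delbaen and Tang \cite{DT} related reverse H\"older inequalities to the solvability of linear systems, and Harter and Richou \cite{HR} applied this relation to quadratic BSDEs. Jackson \cite[Theorem 4.6]{Jac} then found the exact criterion: with $q$ conjugate to $p$, equation \eqref{bsde} is well-posed in $\sS^q$ if and only if $S$ is a true martingale satisfying $\rp$, and it makes no difference if one restricts to $\beta=0$. The goal of this note is to simplify the proof of that theorem.

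\subsection{Our results}

\subsubsection{The criterion}
We prove the criterion for the whole range $1<q\le\infty$ as Theorem \ref{thm:main}. It is assembled from the four statements in the table. The structural conditions and the quadratic systems studied in \cite{Jac} are not revisited here.

\begin{center}
\small
\begin{tabular}{l|l|l}
\textbf{Hypothesis}&\textbf{Conclusion (for $\beta=0$)}&\textbf{Location}\\ \hline
$\kA\in\bmo$& the norm of $Y$ controls that of $\kZ$&Proposition \ref{pro:z}\\
$S$ is a martingale, $S_T\in L^p$& uniqueness in $\sS^q$&Proposition \ref{pro:unique}\\
$S$ is a martingale with $\rp$& existence, $\norm{Y}_{\sS^q}\le4p^2\,\rpc(S)\norm{\xi}_q$&Proposition \ref{pro:exist}\\
well-posedness in $\sS^q$& $S$ is a martingale with $\rp$&Proposition \ref{pro:converse}
\end{tabular}
\end{center}

\subsubsection{What is simplified}
The main difficulty is to show that the candidate solution $Y_t=S_t^{-1}\bE_t[S_T\xi]$ lies in $\sS^q$ when $q<\infty$. H\"older's inequality bounds $|Y_t|^q$ by a multiple of $\bE_t[|\xi|^q]$, but Doob's inequality does not apply, since $|\xi|^q$ is merely integrable. In \cite{Jac} this is overcome by first improving $\rp$ to $(\mathrm{R}_{p+\varepsilon})$. That Gehring-type result, \cite[Proposition 1.4]{Jac}, is imported from \cite{DT} and \cite{Kaz}.

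We remove this step. Integrating $|Y|$ against an increasing process $G$ leads to the random variable $\int_0^T|S_t^{-1}S_T|\,dG_t$. When its $p$-th power is expanded by the chain rule, submultiplicativity of the operator norm gathers all dependence on the future into the single factor $|S_t^{-1}S_T|^p$. This is exactly what \eqref{rh} controls; see \eqref{key}.

The second simplification concerns $\kZ$. Its estimate is written out in \cite{Jac} only for $q=\infty$, and the $L^q$ theory of \cite{DT} rests on the Burkholder--Davis--Gundy and Fefferman inequalities. We need neither of these: one application of It\^o's formula, to $|Y|^2$ divided by the running maximum of $|Y|$, covers every $q\in(1,\infty]$. Uniqueness and the converse are likewise proved once for all exponents, and $\beta$ is removed by a substitution.

\subsubsection{Related work}
The formula for $Y$ is that of \cite{DT,Jac}. Our uniqueness and converse arguments are condensed versions of those in \cite[Sections 3.1 and 4]{Jac}, with one explicit test vector in place of the duality lemmas. The substitution for $\beta$ also appears there, in the proof of uniqueness. Division by the running maximum is familiar from Garsia's treatment of Davis's inequality. The last step of Proposition \ref{pro:z} is the usual proof of the Garsia--Neveu lemma, which is also the model for Lemma \ref{lem:key}; see \cite{Gar} for both devices. The integration by parts in \eqref{carleson} occurs in \cite[Lemma 1.4]{DT}.

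For $n=1$, Proposition \ref{pro:exist} is a known weighted Doob inequality. It was studied for stochastic exponentials in \cite{CKS}, and linear dependence on $\rpc(S)$ corresponds to Buckley's exponent \cite{Buc}. Scalar weighted maximal inequalities were proved without self-improvement in \cite{Jaw,Ler}, and through a dual inequality in \cite{GJOW}. For matrix weights in discrete time, Chen, Jiao, Quan and Wu avoid self-improvement by means of reducing matrices and principal sets; see the account in \cite[Sections 1--2]{CJQW}. We use none of these results or constructions.

\subsection{Structure of the paper}
The rest of the introduction contains the definitions and two standard lemmas, with proofs. Section \ref{sec:sufficient} proves uniqueness and existence. Section \ref{sec:converse} proves the converse and concludes with the theorem.

\subsection{Notations and Preliminaries}

\subsubsection{The probabilistic setup}
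We work on a finite interval $[0,T]$ with the augmented filtration $(\sF_t)$ of $\kB$. Stopping times take values in $[0,T]$, $\bE_\tau$ is conditional expectation given $\sF_\tau$, and $\norm{\cdot}_r$ is the norm of $L^r(\bP)$. Terminal conditions $\xi$ are $\R^n$-valued and $\sF_T$-measurable. We write $Y_t^*=\sup_{s\le t}|Y_s|$. An \textbf{increasing process} is always nonnegative, nondecreasing, continuous and adapted. Throughout, $p\in[1,\infty)$ and $q\in(1,\infty]$ are conjugate.

Besides It\^o's formula and the unique solvability of linear SDEs, we quote two textbook facts \cite{Pro}. Every local martingale has a continuous version of the form $M_0+\int\kZ\,d\kB$ (martingale representation). Every martingale $M$ satisfies $\norm{M_T^*}_p\le q\norm{M_T}_p$ when $p>1$ (Doob's inequality).

\subsubsection{Conventions for multi-dimensional processes}
We list $\kA$ and $\kZ$ by Brownian coordinate, as matrices $A^1,\dots,A^d\in\R^{n\times n}$ and vectors $Z^1,\dots,Z^d\in\R^n$. Thus
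\[
\kA\kZ=\sum_\ell A^\ell Z^\ell,\qquad \kA\,d\kB=\sum_\ell A^\ell dB^\ell,\qquad \kZ\,d\kB=\sum_\ell Z^\ell dB^\ell .
\]
The norms $|\kA|$ and $|\kZ|$ are Euclidean, so $|\kA\kZ|\le|\kA||\kZ|$. For a single $n\times n$ matrix, as in \eqref{rh}, $|\cdot|$ is the operator norm. We abbreviate $S_{s,t}=S_s^{-1}S_t$.

\subsubsection{Spaces of processes and well-posedness}
For continuous adapted $Y$ and progressively measurable $\beta$ and $\kZ$, set
\begin{gather*}
\norm{Y}_{\sS^q}=\norm{Y_T^*}_q,\qquad \norm{\beta}_{L^{1,q}}=\Big\lVert\int_0^T|\beta|\,dt\Big\rVert_q,\\
\norm{\kZ}_{L^{2,q}}=\Big\lVert\Big(\int_0^T|\kZ|^2dt\Big)^{1/2}\Big\rVert_q,\qquad
\norm{\kZ}_{\bmo}^2=\sup_\tau\Big\lVert\bE_\tau\int_\tau^T|\kZ|^2dt\Big\rVert_\infty .
\end{gather*}
Each space consists of the processes whose norm is finite. We put $\sZ^q=L^{2,q}$ for $q<\infty$ and $\sZ^\infty=\bmo$. As in \cite{Jac}, $\kA\in\bmo$ is a standing assumption.

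\begin{definition}
BSDE($\kA$) is \textbf{well-posed in $\sS^q$} if, for all $(\xi,\beta)\in L^q\times L^{1,q}$, equation \eqref{bsde} has exactly one solution $(Y,\kZ)\in\sS^q\times\sZ^q$, and
\[
\norm{Y}_{\sS^q}+\norm{\kZ}_{\sZ^q}\le C\big(\norm{\xi}_q+\norm{\beta}_{L^{1,q}}\big)
\]
with $C$ independent of $(\xi,\beta)$. The homogeneous equation HBSDE($\kA$) is \textbf{well-posed in $\sS^q$} if the same holds with $\beta$ restricted to be $0$.
\end{definition}

\subsubsection{Two lemmas}
By a \textbf{local solution} we mean a continuous adapted process $Y$ such that
\[
dY=-\kA\kZ\,dt+\kZ\,d\kB
\]
for some progressively measurable $\kZ$ with $\int_0^T|\kZ|^2dt<\infty$ a.s. The integrand $\kZ$ is determined by $Y$. Local solutions form a vector space which contains the constants and is stable under stopping.

\begin{lemma}\label{lem:local}
Almost surely, $S_t$ is invertible for all $t$. A continuous adapted process $Y$ is a local solution if and only if $SY$ is a local martingale.
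\end{lemma}

\begin{proof}
Let $R$ solve $dR=\sum_\ell\big((A^\ell)^2R\,dt-A^\ell R\,dB^\ell\big)$ with $R_0=I$. The product rule gives $d(SR)=0$, so $R=S^{-1}$. Hence either condition makes $Y$ a continuous semimartingale, say $dY=dD+\kZ\,d\kB$ with $D$ continuous and of finite variation. The finite variation part of $d(SY)$ is $S(dD+\kA\kZ\,dt)$, which vanishes exactly when $dD=-\kA\kZ\,dt$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $U,U'$ be nonnegative continuous processes, not necessarily adapted, such that $\bE_\tau[U_\tau]\le\bE_\tau[U'_\tau]$ for all stopping times $\tau$. Then, for every increasing process $G$ and stopping time $\sigma$,
\[
\bE_\sigma\int_\sigma^TU\,dG\le\bE_\sigma\int_\sigma^TU'\,dG .
\]
\end{lemma}

\begin{proof}
With $\tau_\lambda=\inf\{t\ge\sigma:G_t-G_\sigma\ge\lambda\}\wedge T$, a change of variables gives
\[
\int_\sigma^TU\,dG=\int_0^\infty U_{\tau_\lambda}1_{\{G_{\tau_\lambda}-G_\sigma\ge\lambda\}}\,d\lambda,
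\]
and likewise for $U'$. The indicator is $\sF_{\tau_\lambda}$-measurable, so the claim follows from Tonelli's theorem and the hypothesis at $\tau_\lambda$.
\end{proof}

\section{Well-posedness from Reverse H\"older}\label{sec:sufficient}

\subsection{The Estimate for $\kZ$}
We first reduce well-posedness to a question about $Y$ alone. This is the only place where the $\bmo$ bound on $\kA$ is used.

\begin{proposition}\label{pro:z}
Let $Y\in\sS^q$ be a local solution, and put $c=4(1+\norm{\kA}_{\bmo}^2)$. Then
\[
\norm{\kZ}_{L^{2,q}}\le\sqrt{qc}\,\norm{Y}_{\sS^q}\quad\text{if }q<\infty,\qquad
\norm{\kZ}_{\bmo}\le\sqrt{c}\,\norm{Y}_{\sS^\infty}\quad\text{if }q=\infty .
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$, and consider the increasing processes $W=\delta+Y^*$ and $H=\int_0^\cdot|\kZ|^2W^{-1}dt$. It suffices to prove the bounds with $\norm{W_T}_q$ in place of $\norm{Y}_{\sS^q}$. By It\^o's formula, there is a local martingale $N$ such that
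\[
dH=d\Big(\frac{|Y|^2}{W}\Big)+\frac{|Y|^2}{W^2}\,dW+\frac{2\,Y\cdot\kA\kZ}{W}\,dt+dN .
\]
Since $|Y|\le W$, each of the first two terms on the right contributes at most $W_T$ over any time interval. The third is at most $2|\kA||\kZ|\,dt\le\frac12\,dH+2W|\kA|^2dt$. Localizing $N$ and using monotone convergence, we get, for every stopping time $\tau$,
\[
\bE_\tau[H_T-H_\tau]\le4\,\bE_\tau\Big[W_T+\int_\tau^TW|\kA|^2dt\Big].
\]
With $U_t=\int_t^T|\kA|^2ds$, integration by parts and Lemma \ref{lem:proj} give
\begin{equation}\label{carleson}
\bE_\tau\int_\tau^TW|\kA|^2dt=\bE_\tau\Big[W_\tau U_\tau+\int_\tau^TU\,dW\Big]\le\norm{\kA}_{\bmo}^2\,\bE_\tau[W_T].
\end{equation}
This proves the first of the following inequalities, and the second is clear from the definition of $H$:
\begin{equation}\label{potential}
\bE_\tau[H_T-H_\tau]\le c\,\bE_\tau[W_T],\qquad \int_\tau^T|\kZ|^2dt\le W_T(H_T-H_\tau).
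\end{equation}
For $q=\infty$, the claim follows at once. For $q<\infty$, let $k>0$ and $G=(H\wedge k)^{q-1}$. By \eqref{potential} and Lemma \ref{lem:proj},
\[
\bE[(H_T\wedge k)^q]=q\,\bE\int_0^T(H_T\wedge k-H_t\wedge k)\,dG_t\le q\,\bE\int_0^T(H_T-H_t)\,dG_t\le qc\,\bE[W_TG_T].
\]
H\"older's inequality yields $\norm{H_T\wedge k}_q\le qc\norm{W_T}_q$. Letting $k\to\infty$ and applying the Cauchy--Schwarz inequality, we obtain $\norm{\kZ}_{L^{2,q}}^2\le\norm{W_T}_q\norm{H_T}_q\le qc\norm{W_T}_q^2$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{pro:unique}
Suppose that $S$ is a true martingale with $S_T\in L^p$. Then every local solution $Y\in\sS^q$ satisfies $Y_t=S_t^{-1}\bE_t[S_TY_T]$.
\end{proposition}

\begin{proof}
For each stopping time $\tau$ we have $|S_\tau Y_\tau|=|\bE_\tau[S_TY_\tau]|\le\bE_\tau[|S_T|Y_T^*]$, and $|S_T|Y_T^*\in L^1$. So the local martingale $SY$ is of class (D), and hence is a martingale.
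\end{proof}

\subsection{Existence}
The next lemma is what makes self-improvement unnecessary. In this subsection we write $K=\rpc(S)$; taking $\tau=T$ in \eqref{rh} shows that $K\ge1$.

\begin{lemma}\label{lem:key}
Suppose that $S$ is a true martingale satisfying $\rp$, with $p>1$. Then every bounded increasing process $G$ satisfies
\[
\Big\lVert\int_0^T|S_{t,T}|\,dG_t\Big\rVert_p\le epK\norm{G_T}_p .
\]
\end{lemma}

\begin{proof}
Consider the continuous adapted process $V_t=\int_0^t|S_{s,t}|\,dG_s$. By H\"older's inequality, $V_T^p\le G_T^{p-1}\int_0^T|S_{t,T}|^p\,dG_t$, so $V_T\in L^p$ by Lemma \ref{lem:proj}. The map $x\mapsto\int_0^t|S_s^{-1}x|\,dG_s$ is an $\sF_t$-measurable seminorm on matrices, and $S_t=\bE_t[S_T]$. Hence Jensen's inequality gives $V_t\le\bE_t[V_T]$, and Doob's inequality gives $\norm{V_T^*}_p\le q\norm{V_T}_p$.

Since $|S_{s,T}|\le|S_{s,t}||S_{t,T}|$, the chain rule shows that, path by path,
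\begin{equation}\label{key}
V_T^p=p\int_0^T\Big(\int_0^t|S_{s,T}|\,dG_s\Big)^{p-1}|S_{t,T}|\,dG_t\le p\int_0^TV_t^{p-1}|S_{t,T}|^p\,dG_t .
\end{equation}
As $V$ is adapted, $\rp$ and Lemma \ref{lem:proj} now give
\[
\norm{V_T}_p^p\le pK\,\bE\int_0^TV^{p-1}dG\le pK\norm{V_T^*}_p^{p-1}\norm{G_T}_p\le pq^{p-1}K\norm{V_T}_p^{p-1}\norm{G_T}_p .
\]
It remains to note that $q^{p-1}=(1+\frac1{p-1})^{p-1}\le e$.
\end{proof}

\begin{proposition}\label{pro:exist}
Suppose that $S$ is a true martingale satisfying $\rp$, and let $\xi\in L^q$. Then $Y_t=S_t^{-1}\bE_t[S_T\xi]$ is a local solution with $Y_T=\xi$, and
\[
\norm{Y}_{\sS^q}\le4p^2K\norm{\xi}_q .
\]
\end{proposition}

\begin{proof}
We have $\norm{S_T\xi}_1\le K^{1/p}\norm{\xi}_q\le K\norm{\xi}_q$. So $Y$ is well defined, $|Y_0|\le K\norm{\xi}_q$, and $Y$ is a local solution by Lemma \ref{lem:local}. For every stopping time $\tau$,
\begin{equation}\label{pointwise}
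|Y_\tau|\le\bE_\tau[\,|S_{\tau,T}|\,|\xi|\,],
\end{equation}
which settles the case $q=\infty$.

For $q<\infty$, let $k>0$ and $G=(Y^*\wedge k)^{q-1}$, so that $G^{p-1}=Y^*\wedge k$. The measure $dG$ is carried by $\{t:Y_t^*=|Y_t|\}$, and therefore
\[
G_T^p=G_0^p+p\int_0^TG^{p-1}dG\le|Y_0|\,G_T+p\int_0^T|Y|\,dG .
\]
We take expectations, use \eqref{pointwise} with Lemma \ref{lem:proj}, and then use H\"older's inequality with Lemma \ref{lem:key}:
\[
\norm{G_T}_p^p\le|Y_0|\,\bE[G_T]+p\,\bE\Big[|\xi|\int_0^T|S_{t,T}|\,dG_t\Big]\le(1+ep^2)K\norm{\xi}_q\norm{G_T}_p .
\]
Thus $\norm{Y_T^*\wedge k}_q=\norm{G_T}_p^{p-1}\le4p^2K\norm{\xi}_q$. Now let $k\to\infty$.
\end{proof}

\begin{remark}
No self-improvement is concealed in these two estimates. Their proofs also apply to invertible matrix martingales in discrete time, with the chain rule replaced by $x^p-y^p\le px^{p-1}(x-y)$. In that setting self-improvement is false: take a single step, with $S_0=1$ and with $S_1>0$ of mean one, lying in $L^p$ but in no $L^{p+\varepsilon}$.
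\end{remark}

\section{Reverse H\"older from Well-posedness}\label{sec:converse}

For the converse, we apply the well-posedness estimate to two explicit local solutions.

\begin{proposition}\label{pro:converse}
Suppose that HBSDE($\kA$) is well-posed in $\sS^q$, and that its solutions satisfy $\norm{Y}_{\sS^q}\le C\norm{\xi}_q$. Then $S$ is a true martingale and $\rpc(S)\le(nC)^p$.
\end{proposition}

\begin{proof}
By Proposition \ref{pro:z}, a local solution $Y\in\sS^q$ has $\kZ\in\sZ^q$, so it is the unique solution with terminal condition $Y_T$. In particular,
\begin{equation}\label{apriori}
\norm{Y}_{\sS^q}\le C\norm{Y_T}_q\qquad\text{for every bounded local solution }Y.
\end{equation}

Fix a stopping time $\tau$, an event $F\in\sF_\tau$ and a unit vector $v\in\R^n$. For $k\ge3$, define
\begin{gather*}
\sigma=\inf\{t:|S_t|+|S_t^{-1}|\ge k\}\wedge T,\qquad F'=F\cap\{\tau\le\sigma\}\in\sF_\tau\cap\sF_\sigma,\\
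X=1_{F'}\,S_{\tau,\sigma}^{\top}v,\qquad \xi=1_{\{X\ne0\}}|X|^{p-2}X .
\end{gather*}
Both $X$ and $\xi$ are bounded and $\sF_\sigma$-measurable. Let $Y$ be the process $S_t^{-1}\bE_t[S_\sigma\xi]$ stopped at $\sigma$. By Lemma \ref{lem:local}, it is a local solution. It is bounded, $Y_T=\xi$, and
\[
1_{F'}\,v\cdot Y_\tau=\bE_\tau[X\cdot\xi]=\bE_\tau[|X|^p].
\]
Taking expectations and using H\"older's inequality and \eqref{apriori}, we find $\norm{X}_p^p\le C\,\bP[F]^{1/p}\norm{\xi}_q$. Unless $X=0$ a.s., we have $\norm{\xi}_q=\norm{X}_p^{p-1}$, also when $p=1$. In either case, $\bE[|X|^p]\le C^p\,\bP[F]$.

Almost surely $\sigma=T$ for all large $k$, so Fatou's lemma gives $\bE[1_F|S_{\tau,T}^\top v|^p]\le C^p\,\bP[F]$. As $F$ was arbitrary, $\bE_\tau[|S_{\tau,T}^\top v|^p]\le C^p$. The norm of a matrix is at most the sum of the norms of its rows, and so $\rpc(S)\le(nC)^p$.

It follows that $S_T$ is integrable and that $S_t^{-1}\bE_t[S_T]v-v$ is a bounded local solution with terminal value $0$. It vanishes by \eqref{apriori}. Since $v$ was arbitrary, $\bE_t[S_T]=S_t$.
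\end{proof}

We can now state and prove the criterion.

\begin{theorem}[{Jackson \cite[Theorem 4.6]{Jac}}]\label{thm:main}
For $\kA\in\bmo$ and conjugate exponents $p\in[1,\infty)$, $q\in(1,\infty]$, the following conditions are equivalent:
\begin{enumerate}
\item the exponential $S$ is a true martingale and $\rpc(S)<\infty$;
\item well-posedness in $\sS^q$ holds for BSDE($\kA$);
\item well-posedness in $\sS^q$ holds for HBSDE($\kA$).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): A pair $(Y,\kZ)$ solves \eqref{bsde} if and only if $\tilde Y=Y+\int_0^\cdot\beta\,dt$ is a local solution with integrand $\kZ$ and terminal value $\xi+\int_0^T\beta\,dt\in L^q$. Moreover, $\norm{\tilde Y-Y}_{\sS^q}\le\norm{\beta}_{L^{1,q}}$. By Propositions \ref{pro:unique} and \ref{pro:exist}, there is exactly one such $\tilde Y$ in $\sS^q$, and
\[
\norm{\tilde Y}_{\sS^q}\le4p^2\,\rpc(S)\big(\norm{\xi}_q+\norm{\beta}_{L^{1,q}}\big).
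\]
This bounds $Y$ in $\sS^q$, and Proposition \ref{pro:z}, applied to $\tilde Y$, bounds $\kZ$ in $\sZ^q$.

(2) $\Rightarrow$ (3): Take $\beta=0$.

(3) $\Rightarrow$ (1): This is Proposition \ref{pro:converse}.
\end{proof}

\end{document}
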